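\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Cantor}{{2^{\N}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\forces}{\Vdash}
\newcommand{\Impl}{\Rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Baire orders and discrete limits]{Baire orders of sets of reals and generic discrete limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Baire order of a separable metrizable space is the length of its Borel
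hierarchy. Under the Continuum Hypothesis, every ordinal from $1$ to
$\omega_1$ is a Baire order. We show that, beyond the trivial values $1$ and
$2$, the successor ordinals which are Baire orders can be prescribed at will.
It is also consistent that the orders of nondiscrete spaces are exactly the
positive even ordinals up to $\omega_1$. This solves a problem of Miller.

These results follow from our main theorem: Consistently, the order of
\emph{every} uncountable space is a prescribed function of its cardinality.
Parts of the proof resemble the way in which Tsaban and Zdomskyy obtain
discrete limits from sheaf amalgamations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By \emph{space} we mean a separable metrizable space. Little is lost by
thinking only of subsets of the Cantor space $\Cantor$.

The \emph{Baire order} $\ord(X)$ of a space $X$ is the least countable ordinal
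$\alpha\ge1$ such that every Borel subset of $X$ is $\Sigma^0_\alpha$ in $X$.
If there is no such ordinal, then $\ord(X)=\omega_1$. The order of a subspace
of $X$ is at most $\ord(X)$. Discrete spaces have order $1$, the other
countable spaces have order $2$, and by Lebesgue's hierarchy theorem,
$\Cantor$ has order $\omega_1$. Spaces of order at most $2$ are known as
\emph{$\sigma$ spaces}. Define the \emph{spectrum}
$$\Sp=\{\ord(X) : X\mbox{ is a space}\}.$$

The question which ordinals belong to $\Sp$ goes back to Mazurkiewicz.
Sierpi\'nski sets have order $2$ \cite{Szp30}, and Luzin sets have order $3$
\cite{Pop30}. The two extreme possibilities are both consistent.

\begin{thm}[Kunen, Miller; see \cite{Miller79}]
The Continuum Hypothesis implies that $\Sp=[1,\omega_1]$.
It is consistent that $\Sp=\{1,2,\omega_1\}$.
\end{thm}

Miller also studied models where the orders of the uncountable spaces form a
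final segment of $[1,\omega_1]$; see \cite{Miller79, MillerBook}. He asked
whether the spectrum can have a very different shape.

\begin{prob}[Miller \cite{MillerProblems}]\label{even}
Is it consistent that the Baire orders are exactly the even ordinals
$\le\omega_1$?\footnote{Limit ordinals are even. The ordinal $0$, and the order
$1$ of discrete spaces, are disregarded here.}
\end{prob}

We answer this positively. More generally, for an arbitrary set $E$ of
countable successor ordinals containing $1$ and $2$, we force $\Sp$ to consist
of $E$, the limit points of $E$, and $\omega_1$. The additional ordinals cannot
be avoided. As far as we know, no earlier model was shown to have ordinals
$2<\alpha<\beta<\omega_1$ with $\alpha\in\Sp$ and $\beta\notin\Sp$. Our main
result, Theorem \ref{main}, is stronger: It makes $\ord(X)$ a prescribed
function of $|X|$, for all uncountable spaces $X$ at once.

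The closest earlier work is Miller's \cite{Miller79}. His $\alpha$-forcing and
its rank analysis fix the order of a given space, and he used spaces of
different cardinalities to realize different orders simultaneously. These
methods were recently extended to generalized Baire spaces by
Agostini--Chapman--Motto Ros--Pitton \cite{ACMP} and by Chapman
\cite{Chapman}. In order to \emph{omit} an ordinal from the spectrum, it is not
enough to control spaces given in advance. Every space created by the forcing
must receive a permitted order as well. We achieve this by a preservation
theorem which applies to each step of an iteration separately.

Our proof resembles an argument of Tsaban and Zdomskyy \cite{TZ}. A function is a
\emph{discrete limit} of a sequence of functions if at each point, the sequence
is eventually equal to it. Write open sets $U_n$ as disjoint unions
$\bigcup_mC^n_m$ of clopen sets, and view the index $m$ with $x\in C^n_m$ as a
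witness for $x\in U_n$, using $\infty$ when there is none. In \cite{TZ}, an
amalgamation of a sheaf confines the sequences of witnesses to countably many
products of finite sets. The points whose witnesses lie in one of these compact
sets form a closed set, on which the map $x\mapsto\{n : x\in U_n\}$ is
continuous. This map is then a discrete limit of continuous functions, and the
Borel hierarchy collapses.

Both parts of this argument have analogues here. For upper bounds on orders, we make
characteristic functions discrete limits of generic functions of a prescribed
class (Section \ref{sec:limits}). For lower bounds, the witnesses are forcing
conditions. We confine them to few compact sets, and show that the points with
a witness in one compact set form a set of the required low class
(Section \ref{sec:compact}). Compactness was applied to forcing conditions in a
similar way by Miller, for eventually different forcing \cite{Miller81}, and in
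the analysis of Kumabe--Slaman forcing \cite{ShoreSlaman}.

The proof of the main theorem assumes only standard facts about finite support
iterations \cite{Kunen}. The lemmas of Miller that we need are proved in full.

\section{Generic discrete limits}\label{sec:limits}

The forcing in this section is a variant of Miller's $\alpha$-forcing
\cite{Miller79, MillerBook}. Stronger conditions are smaller, and clopen sets
are identified with their finite codes.

For each countable ordinal $\beta\ge1$, fix a sequence of disjoint countable
well-founded trees, with roots $r_n$, $n\in\N$, and a \emph{rank} $\rho(t)$ for
each node $t$, as follows. The roots have rank $\beta$. The nodes of rank $0$
are the leaves. Every other node $t$ is called \emph{inner}, and has infinitely
many children. If $\rho(t)=\zeta+1$, they all have rank $\zeta$. If $\rho(t)$
is a limit ordinal, their ranks are positive, and form a strictly increasing
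sequence with supremum $\rho(t)$. Thus, only nodes of rank $1$ have leaves as
children, and for $\gamma<\rho(t)$, only finitely many children of $t$ have
rank smaller than $\gamma$.

\begin{defn}\label{Qdef}
Let $A\sbst\Cantor$. A condition in $\bbQ(\beta,A)$ is a pair $(s,F)$. Here $s$
assigns clopen subsets of $\Cantor$, called \emph{labels}, to finitely many
leaves, and $F$ is a finite set of \emph{promises} $(t,y)$, where $t$ is an
inner node and $y\in\Cantor$. We require, for each $(t,y)\in F$:
\begin{enumerate}
\item If $u$ is a child of $t$, then $(u,y)\notin F$, and $y\notin s(u)$
whenever $s(u)$ is defined.
\item If $t$ is a root, then $y\in A$.
\end{enumerate}
A condition is extended by adding labels and promises.
\end{defn}

Two conditions are compatible if, and only if, their coordinatewise union is a
condition. The \emph{rank} of a promise $(t,y)$ is $\rho(t)$.

A condition \emph{refutes} $(t,y)$ if, for some child $u$ of $t$, it has the
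promise $(u,y)$ or a label $s(u)$ containing $y$. It is then incompatible with
all conditions containing $(t,y)$. Every condition $p$ which does not contain
$(t,y)$ has an extension refuting it. Indeed, choose a child $u$ of $t$ such
that neither $u$ nor its children occur in $p$. If $u$ is inner, add $(u,y)$.
If $u$ is a leaf, label it with a clopen neighborhood of $y$ which misses the
finitely many points promised at $t$.

A generic filter $G$ gives each leaf $u$ a label $U_u$, since the empty label
is always permitted. For inner nodes $t$, define recursively
$$U_t=\Cantor\sm\bigcup\{U_u : u\mbox{ is a child of }t\}.$$
Then $U_t$ is a $\Pi^0_{\rho(t)}$ set.

\begin{lem}[Miller]\label{basic}
The forcing $\bbQ(\beta,A)$ is ccc. For each $y\in\Cantor$ in the ground model:
\begin{enumerate}
\item For inner $t$, we have $y\in U_t$ if, and only if, some member of $G$
contains $(t,y)$.
\item $y\in A$ if, and only if, $y\in\bigcup_nU_{r_n}$.
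\end{enumerate}
\end{lem}
\begin{proof}
Given $(s,F)$, choose $n$ such that distinct points occurring in $F$ have
distinct restrictions to $n$. Record $s$, $n$, and
$\{(t,y\restriction n) : (t,y)\in F\}$. There are countably many records, and
conditions with the same record are compatible.

(1) We use induction on $\rho(t)$. By density, some member of $G$ contains or
refutes $(t,y)$, and only one of these can happen. By the induction hypothesis,
$(t,y)$ is refuted in $G$ exactly when $y\in U_u$ for some child $u$ of $t$.

(2) If $y\in A$, we can add $(r_n,y)$ to any condition which does not mention
the $n$th tree. If $y\notin A$, no condition contains $(r_n,y)$. Apply (1).
\end{proof}

Thus, on the points of the ground model, the characteristic function of $A$ is
the discrete limit of those of the $\Pi^0_\beta$ sets
$\bigcup_{k\le n}U_{r_k}$. In particular, $A$ becomes $\Sigma^0_{\beta+1}$ in
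every ground model subspace of $\Cantor$ containing it.

For the lower bounds, we need classes wider than the Borel ones. Let $\mu$ be
an infinite cardinal. Let $\Pi_0(\mu)$ be the family of clopen subsets of
$\Cantor$. For $1\le\gamma<\omega_1$, a set is in $\Sigma_\gamma(\mu)$ if it is
a union of at most $\mu$ members of $\bigcup_{\zeta<\gamma}\Pi_\zeta(\mu)$, and
it is in $\Pi_\gamma(\mu)$ if its complement is in $\Sigma_\gamma(\mu)$. The
classes $\Pi_\gamma(\mu)$ increase with $\gamma$, and $\Pi_1(\mu)$ is the
family of closed sets. For $\gamma\ge1$, the class $\Pi_\gamma(\mu)$ contains
$\Pi^0_\gamma$ and is closed under intersections of at most $\mu$ sets.

Let $\dot K$ be a name, in some ccc forcing, for a member of $\Pi_\gamma(\mu)$.
A \emph{presentation} of $\dot K$ is an indexed family $\cK$ of at most $\mu$
names, each with an assigned rank $\le\gamma$, such that:
\begin{itemize}
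\item $\dot K$ is a member of rank $\gamma$;
\item the members of rank $0$ are names for clopen sets;
\item each member $\dot L$ of positive rank comes with members $\dot L_j$,
$j<\mu$, of smaller ranks, and it is forced that
$\dot L=\Cantor\sm\bigcup_j\dot L_j$.
\end{itemize}
Presentations exist by the maximal principle.\footnote{The ranks can be fixed
in the ground model: Reserve $\mu$ indices for each smaller rank, and fill the
unused places with the empty set.}

Suppose that the forcing is $\bbQ(\beta,A)$. For each member of $\cK$ of rank
$0$, fix a maximal antichain of conditions deciding its value. A set
$H\sbst\Cantor$ is a \emph{support} of $\cK$ if it contains all points
occurring in these antichains. There is a support of cardinality at most $\mu$.
For a condition $p$, let $|p|_H$ be the largest rank of a promise $(t,y)$ in
$p$ with $y\notin H$, or $0$ if there is none.

\begin{lem}[Miller's Rank Lemma]\label{rank}
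Let $H$ be a support of $\cK$, let $\dot L\in\cK$ have rank $\zeta$, and let
$x\in\Cantor$. If $p\forces x\in\dot L$, then there is a condition $q$,
compatible with $p$, such that $|q|_H\le\zeta$ and $q\forces x\in\dot L$.
\end{lem}
\begin{proof}
We use induction on $\zeta$. If $\zeta=0$, take $q$ compatible with $p$ in the
antichain deciding $\dot L$.

Let $\zeta\ge1$. Consider the pairs $(u,y)$ such that $p$ has a promise
$(t,y)$, the node $u$ is a child of $t$, and $\rho(u)<\zeta<\rho(t)$. There are
finitely many such pairs. In each of them $u$ is inner, and no extension of $p$
contains $(u,y)$. Refute them one by one, to obtain $p'\le p$. This adds only
labels and promises of rank smaller than $\zeta$. Obtain $q$ from $p'$ by
deleting the promises $(t,y)$ with $y\notin H$ and $\rho(t)>\zeta$. Then $q$ is
compatible with $p$, and $|q|_H\le\zeta$.

Every condition $r$ which is compatible with $q$ and has $|r|_H<\zeta$ is
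compatible with $p'$. Indeed, a conflict between $r$ and $p'$ must involve a
deleted promise $(t,y)$. As $\rho(t)\ge2$, it involves no label. Thus, it
involves a promise $(u,y)$ in $r$, where $u$ is the parent or a child of $t$.
Since $y\notin H$, we have $\rho(u)<\zeta$, and $u$ is a child of $t$. But then
$q$ refutes $(u,y)$, which is impossible.

Assume that $q$ does not force $x\in\dot L$. Then some $q'\le q$ forces
$x\in\dot L_j$ for some $j$. By the induction hypothesis, this is also forced
by some $r$ compatible with $q'$, with $|r|_H<\zeta$. Then $r$ is compatible
with $p$ and forces $x\notin\dot L$, a contradiction.
\end{proof}

\begin{cor}\label{complex}
Let $X\sbst\Cantor$ and $|X|>\mu$. Let $2\le\beta<\omega_1$, and let $t$ be a
child of a root in the trees of $\bbQ(\beta+1,\emptyset)$. In the extension by
this forcing, there is no $S\in\Sigma_\beta(\mu)$ with $S\cap X=U_t\cap X$.
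\end{cor}
\begin{proof}
Assume that $p_0$ forces $U_t\cap X=X\sm\dot K$, where $\dot K$ names a member
of $\Pi_\beta(\mu)$. Take a presentation of $\dot K$, and a support $H$ of
cardinality at most $\mu$ containing the points of $p_0$. Pick $x\in X\sm H$.

As $x$ does not occur in $p_0$, and $t$ is a nonroot of rank $\beta\ge2$, we
can add $(t,x)$ to $p_0$. The result forces $x\in U_t$, and therefore has an
extension $p$ forcing $x\in\dot K_j$ for some $j$. By Lemma \ref{rank}, some
$q$ compatible with $p$ forces $x\in\dot K_j$ and has $|q|_H<\beta$. The union
of $q$ and $p_0$ is a condition forcing $x\in U_t$. But it does not contain
$(t,x)$, and thus it has an extension refuting $(t,x)$.
\end{proof}

\section{Compact sets of witnesses}\label{sec:compact}

We must ensure that the sets provided by Corollary \ref{complex} do not become
simpler later.

\begin{defn}
A ccc forcing is \emph{$(\mu,\beta)$-conservative} if, for each
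$1\le\gamma\le\beta$, each name $\dot K$ for a member of $\Pi_\gamma(\mu)$, and
each condition $p$, the ground model set
$$\{x\in\Cantor : p\forces x\in\dot K\}$$
is in $\Pi_\gamma(\mu)$.
\end{defn}

The requirement for $\gamma=1$ holds for every forcing: If $p$ forces the terms
of a convergent ground model sequence into a closed set, it forces the limit
into that set, too.

\begin{lem}\label{down}
Let $Y\sbst X\sbst\Cantor$. If $Y$ is the trace on $X$ of a member of
$\Sigma_\beta(\mu)$ in an extension by a $(\mu,\beta)$-conservative forcing,
then this is already so in the ground model.
\end{lem}
\begin{proof}
Take a name $\dot K$ for a member of $\Pi_\beta(\mu)$, and $p$ forcing
$Y=X\sm\dot K$. Then $Y=X\sm\{x : p\forces x\in\dot K\}$.
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}\label{step}
If $|A|\le\mu$ or $\beta\le\delta$, then $\bbQ(\delta,A)$ is
$(\mu,\beta)$-conservative.
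\end{thm}
\begin{proof}
Let $\dot K$ name a member of $\Pi_\gamma(\mu)$, where $1\le\gamma\le\beta$.
Fix a presentation $\cK$ of $\dot K$ and a support $H$ with $|H|\le\mu$. If
$|A|\le\mu$, take $H$ to contain $A$. Say that a condition is \emph{anchored}
if all points which it promises at roots belong to $H$. We have:
\begin{itemize}
\item[$(*)$] If $\dot L\in\cK$ has rank smaller than $\beta$ and
$p\forces x\in\dot L$, then some anchored condition compatible with $p$ forces
$x\in\dot L$.
\end{itemize}
Indeed, if $A\sbst H$, then all conditions are anchored. Otherwise
$\beta\le\delta$, and Lemma \ref{rank} gives a condition $q$ with
$|q|_H<\delta$. As the roots have rank $\delta$, this condition is anchored.

A \emph{cell} $B$ consists of a finite labelling $s$, inner nodes
$t_1,\dots,t_k$ (repetitions allowed), and nonempty compact sets
$C_1,\dots,C_k\sbst\Cantor$, such that
$$B(\bar y)=\bigl(s,\{(t_1,y_1),\dots,(t_k,y_k)\}\bigr)$$
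is a condition for each $\bar y$ in the compact space
$C_B=C_1\times\dots\times C_k$. These conditions are the \emph{members} of $B$.
The cell is \emph{basic} if $C_l$ is a singleton contained in $H$ whenever
$t_l$ is a root, and $C_l$ is clopen otherwise. There are at most $\mu$ basic
cells.

\begin{lem}\label{open}
Let $B$ be a cell, let $\bar y\in C_B$, and let $q$ be compatible with
$B(\bar y)$.
\begin{enumerate}
\item $q$ is compatible with $B(\bar z)$ for all $\bar z$ in some neighborhood
of $\bar y$ in $C_B$.
\item If $q$ is anchored, then there are a basic cell $B'$ having $q$ as a
member, and a neighborhood $W$ of $\bar y$ in $C_B$, such that all members of
$B'$ are compatible with all $B(\bar z)$, $\bar z\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
Keep the nodes and labels fixed, and view the points in the promises of $q$ and
the coordinates of $\bar y$ as separate variables. Definition \ref{Qdef}(1),
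for the union of the two conditions, is a finite list of requirements of the
forms $v\neq v'$ and $v\notin C$, with $C$ clopen. These remain true when each
variable ranges over a small enough clopen neighborhood of its present value.
For (1), do not move the points of $q$. For (2), move only the variables of $q$
at nonroots. In both cases, Definition \ref{Qdef}(2) is preserved.
\end{proof}

For $\dot L\in\cK$ and a cell $B$, consider the set of points having a witness
in $B$:
$$\dot L[B]=\{x\in\Cantor : \mbox{some member of $B$ forces }x\in\dot L\}.$$

\begin{lem}\label{cells}
If $\dot L\in\cK$ has rank $\zeta$, then
$\dot L[B]\in\Pi_{\max\{\zeta,1\}}(\mu)$ for each cell $B$.
\end{lem}
\begin{proof}
First, let $\zeta\le1$, so that $\dot L$ names a closed set. Let
$x\notin\dot L[B]$. For each $\bar y\in C_B$, there are
$q_{\bar y}\le B(\bar y)$ and a clopen neighborhood $N_{\bar y}$ of $x$ such
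that $q_{\bar y}$ forces $N_{\bar y}\cap\dot L=\emptyset$. By Lemma
\ref{open}(1) and compactness, there is a finite $D\sbst C_B$ such that each
member of $B$ is compatible with some $q_{\bar y}$, $\bar y\in D$. Then
$\bigcap_{\bar y\in D}N_{\bar y}$ is a neighborhood of $x$ disjoint from
$\dot L[B]$. Thus, $\dot L[B]$ is closed.

We continue by induction on $\zeta\ge2$. Say that a finite sequence
$B_1,\dots,B_n$ of basic cells \emph{guards} $B$ if for each member $p$ of $B$,
there is $m$ such that $p$ is compatible with all members of $B_m$. We claim
that
\begin{equation}\label{formula}
\Cantor\sm\dot L[B]=\bigcup\bigl(\dot L_{j_1}[B_1]\cap\dots\cap\dot L_{j_n}[B_n]\bigr),
\end{equation}
where the union is over all sequences $B_1,\dots,B_n$ guarding $B$ and all
$j_1,\dots,j_n<\mu$.

Assume that $x$ belongs to one of these intersections. Then each member of $B$
is compatible with a condition forcing $x\in\dot L_{j_m}$ for some $m$, and
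therefore does not force $x\in\dot L$.

Conversely, assume that $x\notin\dot L[B]$, and let $\bar y\in C_B$. Some
extension of $B(\bar y)$ forces $x\in\dot L_j$ for some $j$. The rank of
$\dot L_j$ is smaller than $\beta$. By $(*)$, there is an anchored $q$,
compatible with $B(\bar y)$, which forces $x\in\dot L_j$. Take $B'$ and $W$ as
in Lemma \ref{open}(2). Then $x\in\dot L_j[B']$. Finitely many of these
neighborhoods $W$ cover $C_B$. The corresponding basic cells guard $B$, and $x$
lies in the corresponding intersection. This proves \eqref{formula}.

The union in \eqref{formula} has at most $\mu$ terms. By the induction
hypothesis, each term is in $\Pi_\eta(\mu)$ for some $1\le\eta<\zeta$. Thus,
$\dot L[B]\in\Pi_\zeta(\mu)$.
\end{proof}

Each condition $p$ is the only member of some cell $B$, and then
$\{x : p\forces x\in\dot K\}=\dot K[B]\in\Pi_\gamma(\mu)$. Theorem \ref{step}
is proved.
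\end{proof}

\begin{thm}\label{iter}
A finite support iteration of ccc forcings, each forced to be
$(\mu,\beta)$-conservative, is $(\mu,\beta)$-conservative.
\end{thm}
\begin{proof}
Let $V_\xi$ denote the model after $\xi$ steps, and let $\bbP_{\xi\nu}\in V_\xi$
be the part of the iteration leading from $V_\xi$ to $V_\nu$. We prove the
following by induction on $\gamma\in[1,\beta]$, and for fixed $\gamma$, by
induction on $\nu$.
\begin{itemize}
\item[$(\gamma,\nu)$] For each $\xi\le\nu$, it is forced that the following
holds in $V_\xi$: For each $p\in\bbP_{\xi\nu}$ and each $\bbP_{\xi\nu}$-name
$\dot K$ for a member of $\Pi_\gamma(\mu)$, the set
$\{x : p\forces x\in\dot K\}$ is in $\Pi_\gamma(\mu)$.
\end{itemize}
The cases $\gamma=1$ and $\xi=\nu$ are immediate. Let $\gamma\ge2$ and
$\xi<\nu$, and work in $V_\xi$.

\emph{Case 1: $\nu=\eta+1$.} Write $p=(p',\dot q)$. In $V_\eta$, let $K'$ be
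the set of points which $q$ forces into $\dot K$. As the last iterand is
conservative, $K'\in\Pi_\gamma(\mu)$. For $x\in V_\xi$, we have that
$p\forces x\in\dot K$ if, and only if, $p'\forces x\in\dot K'$. Apply
$(\gamma,\eta)$.

\emph{Case 2: $\nu$ is a limit of cofinality greater than $\mu$.} A
presentation of $\dot K$ has at most $\mu$ members of rank $0$, each decided by
a countable maximal antichain. Take $\eta\in[\xi,\nu)$ such that $p$ and these
antichains lie in $\bbP_{\xi\eta}$. The indexed family of the resulting clopen
sets belongs to $V_\eta$. From it, the recursion described by the presentation
defines in $V_\eta$ a set $K'\in\Pi_\gamma(\mu)$. By induction along the
presentation, $K'=K\cap V_\eta$. Apply $(\gamma,\eta)$ to $p$ and $\dot K'$.

\emph{Case 3: $\nu$ is a limit of cofinality at most $\mu$.} Take a cofinal
$I\sbst[\xi,\nu)$ such that $|I|\le\mu$ and $p\in\bbP_{\xi\eta}$ for all
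$\eta\in I$. Write $\dot K=\Cantor\sm\bigcup_{j<\mu}\dot K_j$, where $\dot K_j$
names a member of $\Pi_{\gamma_j}(\mu)$ and $1\le\gamma_j<\gamma$. For
$\eta\in I$, define in $V_\eta$
$$K_{j,\eta}=\{x : \mbox{the trivial condition of $\bbP_{\eta\nu}$ forces }x\in\dot K_j\}.$$
By $(\gamma_j,\nu)$, this set is in $\Pi_{\gamma_j}(\mu)$. Thus, its complement
is in $\Pi_\gamma(\mu)$.

Let $x\in V_\xi$. A condition $r\in\bbP_{\xi\eta}$ forces $x\in\dot K_j$ in
$\bbP_{\xi\nu}$ if, and only if, it forces $x\in\dot K_{j,\eta}$ in
$\bbP_{\xi\eta}$. Since supports are finite, every extension of $p$ belongs to
$\bbP_{\xi\eta}$ for some $\eta\in I$. Therefore,
$$\{x : p\forces x\in\dot K\}=\bigcap_{j<\mu}\ \bigcap_{\eta\in I}
\{x : p\forces_{\bbP_{\xi\eta}}x\notin\dot K_{j,\eta}\}.$$
By $(\gamma,\eta)$, this is an intersection of at most $\mu$ members of
$\Pi_\gamma(\mu)$.
\end{proof}

\section{The order as a function of the cardinality}

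\begin{thm}\label{main}
Assume GCH. Let $o(i)$, $1\le i<\omega_1$, be ordinals in $[2,\omega_1]$ such
that:
\begin{enumerate}
\item The sequence is nondecreasing, and its supremum is $\omega_1$.
\item For limit $i$, $o(i)=\sup_{j<i}o(j)$.
\item For successor $i$, $o(i)$ is a successor ordinal or $\omega_1$.
\end{enumerate}
Then there is a ccc extension where $\fc=\aleph_{\omega_1+1}$, and for every
uncountable space $X$,
$$\ord(X)=\begin{cases}
o(i) & |X|=\aleph_i,\ i<\omega_1,\\
\omega_1 & |X|\ge\aleph_{\omega_1}.
\end{cases}$$
Moreover, if $|X|=\aleph_i$ and $o(i)<\omega_1$, then all subsets of $X$ are
$\Sigma^0_{o(i)}$ in $X$.
\end{thm}
\begin{proof}
For $1\le\delta<\omega_1$ and $A\sbst\Cantor$, say that $(\delta,A)$ is
\emph{admissible} if $A=\emptyset$, or there is a successor $i$ with
$|A|\le\aleph_i$ and $o(i)=\delta+1$.

Let $\lambda=\aleph_{\omega_1+1}$. We use a finite support iteration of length
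$\lambda$. Its $\nu$th iterand is $\bbQ(\delta,A)$, computed in the
intermediate model $V_\nu$, for an admissible pair $(\delta,A)\in V_\nu$. The
iteration is ccc and $\lambda$ is regular. Thus, each subset of $\Cantor$ of
cardinality smaller than $\lambda$ in the final model belongs to some $V_\nu$,
$\nu<\lambda$. As $\lambda^{<\lambda}=\lambda$, the usual bookkeeping arranges
that each admissible pair of the final model is used at unboundedly many
stages. Counting names gives $\fc\le\lambda$, and equality holds because Cohen
reals are added unboundedly often.

Work in the final model. A space of cardinality smaller than $\fc$ is
zero-dimensional, and hence embeds in $\Cantor$. Let, then, $X\sbst\Cantor$
have cardinality $\aleph_i$, where $1\le i<\omega_1$.

\emph{The upper bound.} Assume that $o(i)<\omega_1$, and let $A\sbst X$.
Suppose first that $|A|\le\aleph_j$ for some successor $j\le i$, and write
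$o(j)=\delta+1$. The pair $(\delta,A)$ is used at some stage $\nu$ with
$X\in V_\nu$. By Lemma \ref{basic} and the absoluteness of membership in coded
Borel sets, $A$ is $\Sigma^0_{o(j)}$ in $X$. In general, $A$ is a countable
union of sets of the kind just considered, since $i$ is a successor or has
countable cofinality. Thus, $A$ is $\Sigma^0_{o(i)}$ in $X$.

\emph{The lower bound.} Suppose first that $i=k+1$, and let $\mu=\aleph_k$. As
$X$ is not discrete, $\ord(X)\ge2$. It remains to show that $\ord(X)>\beta$
whenever $2\le\beta<o(i)$.

Choose a stage $\nu$ such that $X\in V_\nu$ and the iterand is
$\bbQ(\beta+1,\emptyset)$. By Corollary \ref{complex}, there is in $V_{\nu+1}$
a Borel subset $Y$ of $X$ which is not the trace on $X$ of a member of
$\Sigma_\beta(\mu)$.

Consider any later iterand $\bbQ(\delta,A)$. If $|A|>\mu$, then by
admissibility, $\delta+1=o(j)$ for some $j\ge i$, and thus $\beta\le\delta$. By
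Theorem \ref{step}, the iterand is $(\mu,\beta)$-conservative in any case. By
Theorem \ref{iter}, so is the forcing leading from $V_{\nu+1}$ to the final
model. By Lemma \ref{down}, the Borel subset $Y$ of $X$ is not $\Sigma^0_\beta$
in $X$ in the final model.

If $i$ is a limit, then $X$ has subspaces of cardinality $\aleph_j$ for all
successors $j<i$, and therefore $\ord(X)\ge\sup_{j<i}o(j)=o(i)$. For the same
reason, every space of cardinality at least $\aleph_{\omega_1}$ has order
$\omega_1$.
\end{proof}

\section{Applications}

\subsection{The spectrum}
We begin with a folklore restriction on $\Sp$. For a set $E$ of ordinals, let
$\overline E$ be its closure in the order topology.

\begin{lem}\label{closed}
If $E\sbst\Sp$, then $\overline E\cup\{1,2,\omega_1\}\sbst\Sp$.
\end{lem}
\begin{proof}
The topological sum of spaces $X_n$, $n\in\N$, has order $\sup_n\ord(X_n)$.
\end{proof}

Nothing more can be deduced from the presence of a set of successor ordinals in
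the spectrum.

\begin{thm}\label{spectrum}
Assume GCH. Let $E$ be any set of countable successor ordinals with $1,2\in E$.
In some ccc extension, $\Sp=\overline E\cup\{\omega_1\}$. In particular, the
successor members of $\Sp$ are exactly the members of $E$.
\end{thm}
\begin{proof}
Enumerate the countable members of $\overline E\sm\{1\}$ increasingly as
$o(1),o(2),\dots$. If there are only countably many, they have a largest
element, and we let $o(i)=\omega_1$ for all remaining $i<\omega_1$. Conditions
(1) and (2) of Theorem \ref{main} hold. If $i$ is a successor and $o(i)$ is
countable, then $o(i)$ is isolated in $\overline E$, and thus belongs to $E$.
This gives (3). In the resulting model, the orders of uncountable spaces are
the ordinals $o(i)$ and $\omega_1$, and those of countable spaces are $1$ and
$2$.
\end{proof}

Let $E$ consist of $1$ and the even countable successor ordinals. We obtain the
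solution of Problem \ref{even}.

\begin{cor}
It is consistent, relative to ZFC, that
$$\Sp=\{1\}\cup\{\alpha : 2\le\alpha\le\omega_1,\ \alpha\mbox{ is even}\}.$$
\end{cor}

The spectrum can also be finite without being trivial. For example, it can be
$\{1,2,3,\omega_1\}$ or $\{1,2,17,\omega_1\}$.

Theorem \ref{spectrum} realizes every set permitted by Lemma \ref{closed} in
which no countable limit ordinal is isolated. We have not settled the remaining
case.

\begin{prob}
Can a countable limit ordinal be an isolated point of $\Sp$?
\end{prob}

\subsection{Critical cardinalities}
For $2\le\alpha<\omega_1$, let $\kappa_\alpha$ be the least cardinality of a
space of order greater than $\alpha$. Apply Theorem \ref{main} with $o(i)=1+i$.

\begin{cor}
It is consistent that $\kappa_{1+i}=\aleph_{i+1}$ for all $1\le i<\omega_1$.
In particular, the cardinals $\kappa_\alpha$ can be pairwise distinct.\qed
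\end{cor}

\subsection{$Q_\alpha$ sets of cardinality $\aleph_1$}
A \emph{$Q_\alpha$ set} is a space of order $\alpha$ all of whose subsets are
Borel. In the model of Theorem \ref{main}, uncountable $Q_\alpha$ sets of
different orders have different cardinalities. Miller asked whether a
$Q_\omega$ set can have cardinality $\aleph_1$ \cite{MillerProblems}. The
forcing of Section \ref{sec:limits} shows that it can, when applied to generic
points. The use of generic points follows Fleissner and Miller \cite{FM80},
whose $Q$ set concentrated on a countable set yields the cases $\alpha=2,3$ of
the next theorem simultaneously.

\begin{thm}\label{small}
It is consistent that for each $2\le\alpha<\omega_1$, there is a $Q_\alpha$ set
of cardinality $\aleph_1$.
\end{thm}
\begin{proof}
By taking topological sums, it suffices to treat successor $\alpha$. Assume
GCH, and partition $\omega_1$ into uncountable sets $\Omega_\beta$,
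$1\le\beta<\omega_1$. Add, with finite conditions, Cohen reals $x_a\in\Cantor$,
$a<\omega_1$, and a function $z:\omega_1\to\{0,1\}$. Let
$X_\beta=\{x_a : a\in\Omega_\beta\}$. Continue with a finite support iteration
of length $\omega_2$. Its $\nu$th iterand is $\bbQ(\beta_\nu,A_\nu)$, with all
promises restricted to points of $X_{\beta_\nu}$. Here $\beta_\nu$ is fixed in
the ground model, and $A_\nu\sbst X_{\beta_\nu}$. Lemma \ref{basic} remains
true for points of $X_{\beta_\nu}$. By bookkeeping, we make every subset of
every $X_\beta$ relatively $\Sigma^0_{\beta+1}$. Fix $\beta$. We show that
$$Y=\{x_a : a\in\Omega_\beta,\ z(a)=1\}$$
is not $\Sigma^0_\beta$ in $X_\beta$.

An \emph{explicit} condition $p$ specifies finitely many values of $z$, finite
initial segments $\tau_b$ of $x_b$ for finitely many indices $b$, and, at
finitely many coordinates $\nu$, an actual finite labelling $s_\nu$ and an
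actual finite set of promises. We write $(t,b)$ for the promise $(t,x_b)$, and
$[\tau]$ for the clopen set determined by $\tau$. For each promise $(t,b)$ at
$\nu$, we require that $b\in\Omega_{\beta_\nu}$, and:
\begin{itemize}
\item[(a)] There is no promise $(u,b)$ at $\nu$ with $u$ a child of $t$.
\item[(b)] $[\tau_b]\cap s_\nu(u)=\emptyset$ for each labelled child $u$ of $t$.
\item[(c)] If $t$ is a root, then $p\restriction\nu$ forces $x_b\in\dot A_\nu$.
\end{itemize}
The explicit conditions are dense. To see this, use induction on the last
coordinate: Decide its value, and lengthen the strings $\tau_b$ as needed.

Finitely many explicit conditions have a common extension if, and only if,
their labels, strings and values of $z$ are consistent, and their union
satisfies (a) and (b) after a suitable lengthening of the strings. For
necessity, take long initial segments of the generic points. For sufficiency,
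(c) is inherited by the union, by induction on $\nu$.

Assume that an explicit $p_0$ forces $Y=X_\beta\sm\dot K$, where $\dot K$ names
a $\Pi^0_\beta$ set. Let $\cK$ be a countable presentation of $\dot K$. Let $M$
be a countable elementary submodel of a large $H(\chi)$, containing the
iteration, $p_0$ and $\cK$. Fix $a\in\Omega_\beta\sm M$. For $\zeta<\beta$,
call an explicit condition \emph{$\zeta$-simple} if it is obtained from an
explicit condition in $M$ by adding a string $\tau_a$, and promises $(t,a)$ of
rank at most $\zeta$ at coordinates in $M$.

\begin{lem}\label{simple}
If $\dot L\in\cK$ has rank $\zeta<\beta$ and $p\forces x_a\in\dot L$, then some
$\zeta$-simple condition compatible with $p$ forces $x_a\in\dot L$.
\end{lem}
\begin{proof}
Let $\zeta=0$. There is in $M$ a maximal antichain of explicit conditions
deciding $\dot L$. Being countable, it is contained in $M$. Extend $p$ to an
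explicit condition below a member of this antichain, which forces $\dot L=C$,
say, and such that $[\tau_a]\sbst C$. Add $\tau_a$ to that member.

Let $\zeta\ge1$. We may assume that $p$ is explicit and specifies $\tau_a$. As
in Lemma \ref{rank}, we may also assume the following: Whenever $p$ has a
promise $(t,a)$, and $u$ is a child of $t$ with $\rho(u)<\zeta<\rho(t)$, the
pair $(u,a)$ is refuted at the same coordinate, by a promise or by a label
containing $[\tau_a]$.

By elementarity, there are an explicit $\bar p\in M$ and an injection
$b\mapsto\bar b$ of the indices of $p$ into $M$, fixing those in $M$, with the
following properties. The string and the value of $z$ which $\bar p$ gives to
$\bar b$ are those which $p$ gives to $b$. At each coordinate of $p$ lying in
$M$, the condition $\bar p$ has the same labels as $p$, and the same promises
with each $b$ replaced by $\bar b$. Obtain a $\zeta$-simple condition $q$ by
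adding to $\bar p$ the string $\tau_a$ of $p$, and the promises $(t,a)$ of $p$
of rank at most $\zeta$ at coordinates in $M$.

Let $r$ be $\zeta'$-simple for some $\zeta'<\zeta$, and compatible with $q$. We
claim that $p$, $q$ and $r$ have a common extension. Let $w$ be the union of
$q$ and $r$, made explicit by lengthening strings. Form the union of $w$ and
$p$, and give each index $b\notin M\cup\{a\}$ of $p$ the string which $w$ gives
to $\bar b$. The labels, strings and values of $z$ are consistent. At
coordinates outside $M$, only $p$ has labels and promises, so (a) and (b) hold.
At a coordinate in $M$, all labels of $p$ are in $w$, and the promises of $p$
missing from $w$ are of two kinds:
\begin{itemize}
\item $(t,b)$ with $b\notin M\cup\{a\}$. Here (a) holds since $w$ does not
mention $b$, and (b) holds since $w$ has the promise $(t,\bar b)$.
\item $(t,a)$ with $\rho(t)>\zeta$. Here (b) is vacuous. A violation of (a)
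requires a promise $(u,a)$ in $r$, with $u$ a child of $t$ of rank smaller than
$\zeta$. All of these are refuted by $q$.
\end{itemize}
This proves the claim. With $r$ trivial, it shows that $q$ is compatible with
$p$.

Suppose that an extension of $q$ forces $x_a\in\dot L_j$ for some $j$. By
induction, this is also forced by some $r$ as in the claim. Then $r$ is
compatible with $p$, a contradiction. Thus, $q\forces x_a\in\dot L$.
\end{proof}

Extend $p_0$ to a condition $p$ which sets $z(a)=1$ and forces
$x_a\in\dot K_j$ for some $j$. Apply Lemma \ref{simple} to $p$ and $\dot K_j$,
to obtain $q$. The union of $q$ and $p_0$, with lengthened strings, forces
$x_a\in Y$ and assigns no value to $z(a)$. Setting $z(a)=0$ gives a
contradiction, and Theorem \ref{small} follows.
\end{proof}

\section{Back to amalgamations: The gap at three}

The first possible gap in the spectrum affects the properties studied in
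\cite{TZ}. Let $C_p(X)$ be the topological space of continuous real functions
on $X$, with pointwise convergence. It is an \emph{$\alpha_1$ space} if,
whenever countably many sequences converge to the same point, one can remove
finitely many terms from each so that their union converges to that point. A
subset of $\NN$ is \emph{bounded} if a single function eventually dominates all
of its members. A zero-dimensional space is \emph{Hurewicz} if all of its
continuous images in $\NN$ are bounded.

\begin{thm}\label{three}
Assume that $3\notin\Sp$. For zero-dimensional spaces $X$, the following are
equivalent:
\begin{enumerate}
\item $X$ is a $\sigma$ space;
\item all subspaces of $X$ are Hurewicz;
\item $C_p(X)$ is an $\alpha_1$ space;
\item all Borel images of $X$ in $\NN$ are bounded.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (3) and (4) is the main theorem of \cite{TZ}. The
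implications $(4\Impl2)$ and $(2\Impl1)$ also hold in ZFC; see \cite{TZ}, where
the latter is credited to Fremlin and Miller.

$(1\Impl4)$ We use the classical device of adjoining a countable set to an
unbounded one. Assume that $X\sbst\Cantor$ is a $\sigma$ space, and that a Borel
function $\Psi:X\to\NN$ has unbounded range. Let $Y\sbst\Cantor\times\NN$ be
its graph. Each Borel subset of $Y$ is the preimage, under the projection, of a
Borel subset of $X$, and is therefore $F_\sigma$ in $Y$. As $\Psi[X]$ is
unbounded, no $\sigma$-compact subset of $\Cantor\times\NN$ contains $Y$.

Identify $\Cantor\times\NN$, by a homeomorphism, with $\Cantor\sm D$ for a
countable dense set $D$. Let $Z=Y\cup D$. Then $Y$ is $G_\delta$ in $Z$. If a
closed subset of $Z$ misses $D$, then so does its closure in $\Cantor$. Thus,
$Y$ is not $F_\sigma$ in $Z$, and $\ord(Z)>2$. On the other hand, each Borel
subset of $Z$ is the union of a countable set and a set $F\cap Y$, with $F$ an
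$F_\sigma$ subset of $Z$. Such a union is $\Sigma^0_3$ in $Z$. Hence
$\ord(Z)=3$, contrary to the assumption.
\end{proof}

Theorem \ref{main}, with $o(1)=2$ and $o(2)=4$, shows that the hypothesis of
Theorem \ref{three} is consistent with the existence of uncountable spaces
having these four properties.

\end{document}
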